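# A short proof of the spherical maximal theorem on two-step nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryu and Seeger proved that the Nevo–Thangavelu maximal operator on any two-step nilpotent Lie group of horizontal dimension $d\ge3$ is bounded on $L^p$ for $p>d/(d-1)$. We give a short proof of their theorem in its full generality. A Fourier transform in the *square* of the radius replaces the spherical means by oscillatory integrals with a uniformly convex phase. These are estimated by integrating by parts in a direction in which the group law drops out. The Besov-space and local endpoint refinements of Ryu and Seeger follow from the same estimates.

## 1. Introduction

Let $J_1,\dots,J_m$ be arbitrary real skew-symmetric $d\times d$ matrices. Let $G=\mathbb R^d\times\mathbb R^m$, with Lebesgue measure and the product
$$(x,u)\cdot(y,v)=(x+y,\;u+v+x^{\top}\vec Jy),\qquad x^\top\vec Jy=(x^\top J_iy)_{i=1}^m .$$
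Let $\Omega\subset\mathbb R^d$ be a bounded open convex set containing $0$, whose boundary $\Sigma$ is smooth and has nonvanishing Gaussian curvature. Let $\mu$ be normalized surface measure on $\Sigma$. Write $R_y$ for right translation by $(-y,0)$, that is,
$$R_yf(x,u)=f(x-y,\;u-x^\top\vec Jy),$$
and put
$$A_tf=\int_\Sigma R_{t\omega}f\,d\mu(\omega),\qquad Mf=\sup_{t>0}|A_tf| .$$
Elements of $L^p$ are represented by arbitrary Borel functions.

**Theorem 1** (Ryu–Seeger [RS, Theorem 1.1]). *Let $d\ge3$, $\frac d{d-1}<p<\infty$ and $f\in L^p(G)$. For almost every $g\in G$, the integral $A_tf(g)$ converges absolutely for all $t>0$ and is continuous in $t$. Moreover*
$$\|Mf\|_p\le C\|f\|_p .$$

The range of $p$ is optimal; see [RS].

### Previous work

The Euclidean case is Stein's theorem [St]. For spheres in Heisenberg groups with $d\ge4$, Nevo and Thangavelu [NeT] obtained the range $p>\frac{d-1}{d-2}$. The sharp range is due to Narayanan and Thangavelu [NaT] and to Müller and Seeger [MS]. The latter also treated Métivier groups, in which $\sum\tau_iJ_i$ is invertible for all $\tau\neq0$. Other proofs under nondegeneracy hypotheses are in [RSS] and [K]. Liu and Yan [LY] treated degenerate groups with $m=1$, for $d\ge4$ and $p>\frac{d-1}{d-2}$.

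To my knowledge, the only previous proof for general $G$ is that of [RS]. It is the one described in the survey [RoS], and its method is followed in the recent work [Ry] on tilted spheres. That proof has four stages:

1. The surface is localized and sheared, and the $J_i$ are made linearly independent.
2. The measure is decomposed in both the normal and the central frequencies.
3. A degenerate oscillatory integral operator is estimated by two nested decompositions into boxes and the Cotlar–Stein lemma.
4. The dyadic scales are combined by almost orthogonality and Calderón–Zygmund theory on $G$.

### What is new

The contribution of this paper is the proof, which is complete in Sections 2 and 3. It dispenses with stages 1–3 and with Calderón–Zygmund theory. It makes no distinction according to the ranks of the matrices, and its constant $C$ depends only on $p$ and $\Omega$. Section 4 derives the other two theorems in the introduction of [RS].

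The reason for the simplification is as follows. Once the central frequency is decomposed, one needs enough decay in that frequency to sum the pieces. This decay, [RS, Proposition 3.1], is the hard part of that paper. We do not decompose the central frequency, so at each scale we need only a bound that is *uniform* in it. A Fourier transform in $t^2$ makes such a bound almost immediate.

No earlier spherical maximal theorem and no theorem on oscillatory or Fourier integral operators is used. Beyond measure theory, the proof of Theorem 1 needs only Fourier inversion, Plancherel's theorem, Marcinkiewicz interpolation and the Hardy–Littlewood maximal theorem on $\mathbb R$.

### Sources of the ideas

Fourier expansion in the squared radius is the first step in the circle-method treatment of discrete spherical means [Ma, MSW]. The $TT^*$ argument is of Hörmander's type [H]. The fact that a skew-symmetric matrix cannot cancel a definite one is used in [MS, Lemma 5.3]. Differentiation along the difference of two points occurs in one of the cases of [RS, §6.3]. The central frequency is also left undecomposed in [K]. Summing over scales with a logarithmic loss follows [MS, Lemma 3.2], and Lemma 2 below is the method of rotations [CZ].

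**Notation.** Implicit constants may depend on $\Omega$, on fixed cutoff functions and on the exponents. They never depend on $m$, on the $J_i$, or on the parameters $\lambda,n,k$. For $\lambda\in\mathbb R$ we write $\Lambda=2+|\lambda|$.

## 2. Fourier transform in the squared radius

Let $\rho(y)=\inf\{t>0:y\in t\Omega\}$ and $\Phi=\rho^2$. For the unit sphere, $\Phi(y)=|y|^2$. The function $\rho$ is convex, positively homogeneous of degree one, and smooth away from $0$. In the formula
$$\Phi''=2\,\nabla\rho\,(\nabla\rho)^\top+2\rho\,\rho''$$
both terms are positive semidefinite. At a point of $\Sigma$, the first quadratic form vanishes only on the tangent space. On that space $\rho''$ is $|\nabla\rho|$ times the second fundamental form, which is definite. By compactness and homogeneity, $\Phi''\ge cI$ on $\mathbb R^d\setminus\{0\}$ for some $c>0$. Hence
$$\big(\nabla\Phi(y)-\nabla\Phi(z)\big)\cdot(y-z)\ge c|y-z|^2\qquad(y,z\ne0).\tag{1}$$
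This follows by integrating along the segment $[z,y]$, and by continuity if the segment contains $0$.

Fix $0\le\chi\in C_c^\infty((0,\infty))$ with $\chi=1$ on $[\frac1{16},16]$. The map $(s,\omega)\mapsto y=\sqrt s\,\omega$ is a diffeomorphism from $(0,\infty)\times\Sigma$ onto $\mathbb R^d\setminus\{0\}$. Under this map $s=\Phi(y)$, and
$$\chi(s)\,ds\,d\mu(\omega)=a(y)\,dy\qquad\text{for some }0\le a\in C_c^\infty(\mathbb R^d\setminus\{0\}).$$
For $n\in\mathbb Z$ put $F_n(s)=\chi(s)A_{2^n\sqrt s}f$, suppressing the point of $G$. By Fubini's theorem,
$$\int_{\mathbb R} e^{i\lambda s}F_n(s)\,ds=\int_{\mathbb R^d}e^{i\lambda\Phi(y)}a(y)\,R_{2^ny}f\,dy=:T_{\lambda,n}f\tag{2}$$
wherever $T_{0,n}|f|$ is finite.

Every $t>0$ has the form $2^n\sqrt s$ with $1\le s\le4$. So for $f\in C_c(G)$, Fourier inversion gives
$$Mf\le\int_{\mathbb R}M_\lambda f\,d\lambda,\qquad\text{where }M_\lambda f=\sup_{n\in\mathbb Z}|T_{\lambda,n}f| .\tag{3}$$
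We need two estimates for $M_\lambda$.

**Lemma 2.** *For $1<q\le\infty$ we have $\|M_\lambda f\|_q\le\big\|M_0|f|\big\|_q\lesssim\|f\|_q$.*

*Proof.* Pointwise,
$$M_\lambda f\le M_0|f|\lesssim\int_\Sigma\Big(\sup_{r>0}\frac1r\int_0^rR_{t\omega}|f|\,dt\Big)\,d\mu(\omega).$$
For fixed $\omega$, write the points of $G$ as
$$(x',u)\cdot(\sigma\omega,0)=(x'+\sigma\omega,\;u+\sigma\,x'^\top\vec J\omega),\qquad x'\perp\omega,\quad u\in\mathbb R^m,\quad\sigma\in\mathbb R .$$
These coordinates have constant Jacobian. Since $\omega^\top\vec J\omega=0$, the operator $R_{t\omega}$ acts in them by $\sigma\mapsto\sigma-t$. Apply the Hardy–Littlewood theorem in $\sigma$, and then Minkowski's inequality in $\omega$. ∎

**Lemma 3.** *We have $\|M_\lambda f\|_2\lesssim\Lambda^{-d/2}(\log\Lambda)^{1/2}\|f\|_2$.*

Lemma 3 is proved in Section 3.

*Proof of Theorem 1.* Interpolate Lemma 3 with Lemma 2, taking $q$ close to $1$. For every $\varepsilon>0$ this gives
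$$\|M_\lambda f\|_p\lesssim\Lambda^{-d/p'+\varepsilon}\|f\|_p\qquad(1<p\le2).$$
The condition $p>\frac d{d-1}$ says exactly that $d/p'>1$. So (3) gives $\|Mf\|_p\lesssim\|f\|_p$ for $f\in C_c(G)$ and $\frac d{d-1}<p\le2$. Since $d\ge3$, this range contains $p=2$. The case $p>2$ then follows from Jensen's inequality, which gives $Mf\le(M|f|^{p/2})^{2/p}$.

By monotone convergence, the bound extends to nonnegative lower semicontinuous functions, since these are increasing limits of functions in $C_c(G)$.

Now let $f\in L^p$, and choose $f_k\in C_c(G)$ with $\|f-f_k\|_p<2^{-k}$. A nonnegative integrable function has lower semicontinuous majorants whose integrals are arbitrarily close to its own (the Vitali–Carathéodory theorem). Applying this to $|f-f_k|^p$, we find lower semicontinuous functions $\varphi_k$ with $\varphi_k\ge|f-f_k|$ everywhere and $\|\varphi_k\|_p<2^{-k}$.

Then $\sum_kM\varphi_k\in L^p$, so $M\varphi_k(g)\to0$ for almost every $g$. At such a point all the integrals $A_tf(g)$ converge absolutely, and
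$$\sup_{t>0}|A_tf(g)-A_tf_k(g)|\le M\varphi_k(g)\to0 .$$
Thus $t\mapsto A_tf(g)$ is a uniform limit of continuous functions, and $Mf(g)=\lim_kMf_k(g)$. Fatou's lemma completes the proof. ∎

## 3. Proof of Lemma 3

**Step 1: subtracting the mean.** Fix $\lambda$ and put
$$K=(e^{i\lambda\Phi}-\gamma)\,a,\qquad\gamma=\frac{\int e^{i\lambda\Phi}a\,dy}{\int a\,dy}=\frac{\int e^{i\lambda s}\chi(s)\,ds}{\int\chi(s)\,ds}.$$
Since $\chi\in C_c^\infty$, we have $|\gamma|\lesssim\Lambda^{-d}$. The function $K$ is supported in $\operatorname{supp}a$ and satisfies
$$\int K=0,\qquad|K|\lesssim1,\qquad|\nabla K|\lesssim\Lambda .\tag{4}$$
Moreover,
$$M_\lambda f\le|\gamma|\,M_0f+\Big(\sum_{n\in\mathbb Z}\Big|\int K(y)R_{2^ny}f\,dy\Big|^2\Big)^{1/2}.$$
Lemma 2 handles the first term.

**Step 2: a formula for $TT^*$.** Take the Fourier transform in the central variable $u$. At frequency $\tau\in\mathbb R^m$, the operator $R_y$ becomes the unitary operator
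$$W_yh(x)=e^{-ix\cdot Sy}h(x-y)\quad\text{on }L^2(\mathbb R^d),\qquad S=\sum_i\tau_iJ_i .$$
Put $U_n=\int K(y)W_{2^ny}\,dy$. By Plancherel's theorem it suffices to prove that
$$\sum_{n\in\mathbb Z}\|U_nh\|_2^2\lesssim\Lambda^{-d}\log\Lambda\;\|h\|_2^2,\tag{5}$$
uniformly over all real skew-symmetric matrices $S$.

A direct computation gives $W_yW_z^*=e^{iz\cdot Sy}W_{y-z}$. Let $k\ge0$ be an integer, and write $\delta=2^{-k}$ and $S_n=4^nS$. Then
$$U_nU_{n-k}^*=\iint K(y)\overline{K(z)}\,e^{i\delta z\cdot S_ny}\,W_{2^n(y-\delta z)}\,dy\,dz .$$
Substitute $y=w+\delta z$ and use $z\cdot S_nz=0$. Since each $W_y$ is unitary, we obtain
$$\|U_nU_{n-k}^*\|\le\int|H_\delta(w)|\,dw,\qquad H_\delta(w)=\int K(w+\delta z)\overline{K(z)}\,e^{i\delta z\cdot S_nw}\,dz .\tag{6}$$
The function $H_\delta$ is supported in a fixed ball.

**Step 3: one scale.** We claim that
$$\|U_n\|\lesssim\Lambda^{-d/2}\qquad\text{and}\qquad\|T_{\lambda,n}\|_{L^2(G)\to L^2(G)}\lesssim\Lambda^{-d/2}.\tag{7}$$
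Step 2 applies equally with $e^{i\lambda\Phi}a$ in place of $K$, and these two kernels differ by $O(\Lambda^{-d})$ in $L^1$. By (6) with $k=0$, both claims therefore follow if $\|H\|_1\lesssim\Lambda^{-d}$, where for $w\neq0$
$$H(w)=\int e^{i(\lambda|w|\psi(z)+z\cdot S_nw)}\,a(z+w)\,a(z)\,dz,\qquad\psi(z)=\frac{\Phi(z+w)-\Phi(z)}{|w|}.$$

Let $D=\frac w{|w|}\cdot\nabla_z$. On the support of the integrand,
$$D(z\cdot S_nw)=0,\qquad D\psi\ge c,\qquad|D^j\psi|\lesssim_j1\quad(j\ge1).$$
The first relation is skew-symmetry, and the second is (1). The third holds because $\Phi$ agrees near $\operatorname{supp}a$ with a function in $C_c^\infty(\mathbb R^d)$, all of whose derivatives are Lipschitz.

For $\lambda\ne0$, the operator $(i\lambda|w|D\psi)^{-1}D$ thus leaves the exponential unchanged, and it does not involve $S$. Integrating by parts $d+1$ times, and also using the trivial bound $|H|\lesssim1$, we get
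$$|H(w)|\lesssim(1+|\lambda||w|)^{-d-1}.$$
Since $H$ is supported in a fixed ball, $\|H\|_1\lesssim\Lambda^{-d}$. This proves (7).

**Step 4: two scales.** Here a crude bound suffices. We claim that
$$\|U_nU_{n-k}^*\|\lesssim\Lambda\,\delta^{1/8}.\tag{8}$$

Suppose first that $\|S_n\|\le\Lambda\delta^{-1/2}$. By (4),
$$|H_\delta(w)|=\Big|\int\big[K(w+\delta z)e^{i\delta z\cdot S_nw}-K(w)\big]\overline{K(z)}\,dz\Big|\lesssim\delta\,(\Lambda+\|S_n\|)\lesssim\Lambda\delta^{1/2}.$$
So (8) follows from (6).

Suppose next that $\|S_n\|>\Lambda\delta^{-1/2}$. In the integral $H_1(w)$, integrate by parts once in the direction $S_nw$, treating $K(w+z)\overline{K(z)}$ as the amplitude. By (4),
$$|H_1(w)|\lesssim\min\Big(1,\frac\Lambda{|S_nw|}\Big)\le\Big(\frac\Lambda{|S_nw|}\Big)^{1/2}.$$
Let $e$ be a unit eigenvector for the largest eigenvalue of $S_n^\top S_n$. Then $|S_nw|\ge\|S_n\|\,|e\cdot w|$, and $|e\cdot w|^{-1/2}$ is locally integrable. So (6) with $k=0$ gives
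$$\|U_n\|^2\lesssim(\Lambda/\|S_n\|)^{1/2}\le\delta^{1/4}.$$
Since $\|U_{n-k}\|\le\|K\|_1\lesssim1$, we again obtain (8).

**Step 5: summation.** By (7), (8) and taking adjoints, for every $n$ we have
$$\sum_{n'\in\mathbb Z}\|U_nU_{n'}^*\|\lesssim\sum_{k\ge0}\min\big(\Lambda^{-d},\,\Lambda2^{-k/8}\big)\lesssim\Lambda^{-d}\log\Lambda .$$
Hence, for any finitely supported sequence $(h_n)$ in $L^2(\mathbb R^d)$,
$$\Big\|\sum_nU_n^*h_n\Big\|_2^2\le\sum_{n,n'}\|U_nU_{n'}^*\|\,\frac{\|h_n\|_2^2+\|h_{n'}\|_2^2}2\lesssim\Lambda^{-d}\log\Lambda\sum_n\|h_n\|_2^2 .$$
This is the dual form of (5). The proofs of Lemma 3 and Theorem 1 are complete. ∎

## 4. The Besov and endpoint refinements

This section is not needed for Theorem 1. It shows that the same estimates also give Theorems 1.3 and 1.5 of [RS].

**Theorem 4.** *Let $d\ge3$.*

*(a) Let $\frac d{d-1}<p<\infty$, $\eta\in C_c^\infty((\frac14,4))$ and $0<\beta<\beta_p:=(d-1)\min(\frac1p,\frac1{p'})$. In particular, $\beta=1/p$ is allowed. Then*
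$$\Big\|\sup_{n\in\mathbb Z}\big\|\eta(t)A_{2^nt}f\big\|_{B^\beta_{p,1}(\mathbb R,\,dt)}\Big\|_{L^p(G)}\lesssim\|f\|_p .$$

*(b) Let $I\subset(0,\infty)$ be a compact interval and $\frac d{d-1}\le p<\infty$. Then $f\mapsto\operatorname*{ess\,sup}_{t\in I}|A_tf|$ is bounded from $L^{p,1}(G)$ to $L^{p,\infty}(G)$.*

For (a) we use two standard interpolation facts.

- For integers $N>\beta$, the space $B^\beta_{p,1}$ is the real interpolation space $(L^p,W^{N,p})_{\beta/N,1}$ [BL, Chapter 6].
- The Riesz–Thorin theorem holds for iterated Lebesgue norms, with each reciprocal exponent interpolated linearly [BP].

*Proof of (a).* We have $\eta(t)A_{2^nt}f=\eta(t)F_n(t^2)$. The map $F\mapsto\eta(t)F(t^2)$ is bounded on $L^p$ and on $W^{N,p}$, hence on $B^\beta_{p,1}$. So it suffices to estimate
$$\|F_n\|_{B^\beta_{p,1}}=\sum_{j\ge0}2^{j\beta}\|P_jF_n\|_{L^p(ds)},$$
where the $P_j$ are the usual smooth inhomogeneous Littlewood–Paley operators in $s$. By monotone convergence we may restrict $n$ to a finite set, provided the bounds do not depend on that set.

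Let $N_j(q,r)$ be the norm of the linear map $f\mapsto(P_jF_n)_n$ from $L^q(G)$ to $L^q(G;\ell^\infty(L^r(ds)))$. It suffices to show that
$$N_j(p,p)\lesssim2^{-j(\beta_p-\varepsilon)}\qquad\text{for every }\varepsilon>0.\tag{9}$$

The $P_j$ are uniformly bounded on $L^1$ and $L^\infty$. Also $\|F_n\|_{L^1(ds)}\le M_0|f|$, and by (2) and Plancherel's theorem,
$$\sup_n\|P_jF_n\|_{L^2(ds)}^2\lesssim\int_{\Lambda\approx2^j}(M_\lambda f)^2\,d\lambda .$$
Lemma 2, Lemma 3 and the trivial $L^\infty$ bound therefore give, respectively,
$$N_j(q,1)\lesssim1\quad(q>1),\qquad N_j(2,2)\lesssim(1+j)^{1/2}2^{-j(d-1)/2},\qquad N_j(\infty,\infty)\lesssim1 .$$

For $p\ge2$, interpolation of the last two bounds gives (9). For $p<2$, take $1<q<p$ and define $\theta$ and $r$ by
$$\frac1p=\frac{1-\theta}q+\frac\theta2,\qquad\frac1r=1-\frac\theta2 .$$
Then $r<p$. Bernstein's inequality and interpolation of the first two bounds give
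$$N_j(p,p)\lesssim2^{j(1/r-1/p)}N_j(p,r)\lesssim2^{j(1/r-1/p)}N_j(2,2)^\theta .$$
As $q\downarrow1$ we have $r\to p$ and $\theta\to2/p'$. This proves (9). ∎

*Proof of (b).* By Theorem 1, only $p=\frac d{d-1}$ remains. We use Bourgain's splitting argument [B]. We may assume that $I=[2^n,2^{n+1}]$. Since $L^{p,\infty}$ is normable, we may also assume that $f=\mathbf 1_E$ with $|E|<\infty$. By (2) and Fourier inversion,
$$\operatorname*{ess\,sup}_{t\in I}|A_tf|\le\int_{|\lambda|\le L}|T_{\lambda,n}f|\,d\lambda+\int_{|\lambda|>L}|T_{\lambda,n}f|\,d\lambda\qquad(L>0).$$
The first term has $L^1$ norm $O(L|E|)$. By (7), the second has $L^2$ norm $O(L^{1-d/2}|E|^{1/2})$. Chebyshev's inequality gives
$$\Big|\Big\{\operatorname*{ess\,sup}_{t\in I}|A_tf|>\alpha\Big\}\Big|\lesssim\big(L\alpha^{-1}+L^{2-d}\alpha^{-2}\big)|E| .$$
With $L=\alpha^{-1/(d-1)}$, the right side equals $2\alpha^{-d/(d-1)}|E|$, as required. ∎

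## References

[BP] A. Benedek and R. Panzone, *The spaces $L^P$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.

[BL] J. Bergh and J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[B] J. Bourgain, *Estimations de certaines fonctions maximales*, C. R. Acad. Sci. Paris Sér. I Math. 301 (1985), 499–502.

[CZ] A. P. Calderón and A. Zygmund, *On singular integrals*, Amer. J. Math. 78 (1956), 289–309.

[H] L. Hörmander, *Oscillatory integrals and multipliers on $FL^p$*, Ark. Mat. 11 (1973), 1–11.

[K] J. Kim, *Spherical averages on nilpotent groups*, arXiv:2610.36828.

[LY] N. Liu and L. Yan, *Singular spherical maximal operators on a class of degenerate two-step nilpotent Lie groups*, arXiv:2207.12725.

[Ma] A. Magyar, *$L^p$-bounds for spherical maximal operators on $\mathbb Z^n$*, Rev. Mat. Iberoamericana 13 (1997), 307–317.

[MSW] A. Magyar, E. M. Stein and S. Wainger, *Discrete analogues in harmonic analysis: spherical averages*, Ann. of Math. 155 (2002), 189–208.

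[MS] D. Müller and A. Seeger, *Singular spherical maximal operators on a class of two step nilpotent Lie groups*, Israel J. Math. 141 (2004), 315–340.

[NaT] E. K. Narayanan and S. Thangavelu, *An optimal theorem for the spherical maximal operator on the Heisenberg group*, Israel J. Math. 144 (2004), 211–219.

[NeT] A. Nevo and S. Thangavelu, *Pointwise ergodic theorems for radial averages on the Heisenberg group*, Adv. Math. 127 (1997), 307–334.

[RoS] J. Roos and A. Seeger, *Problems on spherical maximal functions*, arXiv:2511.11283.

[RSS] J. Roos, A. Seeger and R. Srivastava, *Lebesgue space estimates for spherical maximal functions on Heisenberg groups*, Int. Math. Res. Not. (2022); arXiv:2103.09734.

[Ry] J. Ryu, *Perturbed Nevo–Thangavelu maximal functions on two-step nilpotent groups*, arXiv:2611.28400.

[RS] J. Ryu and A. Seeger, *Spherical maximal functions on two step nilpotent Lie groups*, Adv. Math. 453 (2024), 109846; arXiv:2309.07725.

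[St] E. M. Stein, *Maximal functions. I. Spherical means*, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174–2175.
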